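# Tunnelling as a regular perturbation: a short proof of the PT-symmetric double-well theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benbernou, Boussekkine, Mecherout, Ramond and Sjöstrand determined when a tunnelling pair of eigenvalues of $-h^2\Delta+V+i\varepsilon W$ leaves the real axis. We give a short, self-contained proof of their theorem. We split the wave function into two Faddeev components and give each its own exponential weight. The coupling between the wells then becomes exponentially small in operator norm, and the theorem follows from a Neumann series, symmetry and Taylor's formula. The proof also doubles the exponent in the error term for the threshold.

## 1. The theorem

Let $X$ be $\mathbb R^n$ or a compact Riemannian manifold, with an isometric involution $\iota$. Let $V,W$ be real continuous functions, with $W$ bounded and
$$V\circ\iota=V,\qquad W\circ\iota=-W.$$
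If $X=\mathbb R^n$, assume $\liminf_{x\to\infty}V(x)>0$. Assume that $\{V\le0\}$ is the disjoint union of two nonempty compact sets $U_1$ and $U_{-1}=\iota(U_1)$. Let $P_0$ be the Friedrichs extension of $-h^2\Delta+V$, with domain $\mathcal D$, and put
$$P_\varepsilon=P_0+i\varepsilon W.$$

Let $d$ be the distance for the Lithner–Agmon metric $V_+dx^2$. We have
$$d(U_j,Z)>0\quad\text{for every closed set $Z$ disjoint from }U_j,\tag{1}$$
because a path from $U_j$ to $Z$ must cross a compact shell around $U_j$ on which $V>0$. In particular $S:=d(U_1,U_{-1})>0$. (If no path joins the wells, let $S$ be any positive number.)

Fix $0<\delta\le S/4$. Let $\chi_1\in C_c^\infty(X;[0,1])$ equal $1$ near $U_1$ and have support in $\{d(\cdot,U_1)<\delta\}$. Put $\chi_{-1}=\chi_1\circ\iota$. The one-well operators are
$$\widetilde P_j=P_0+\lambda\chi_{-j},\qquad j=\pm1,$$
where $\lambda>0$ is so large that $\{V+\lambda\chi_{-j}\le0\}=U_j$.

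Assume that $\widetilde P_1$ has a simple eigenvalue $\tilde\mu=\tilde\mu(h)$, tending to $0$ as $h\to0$, such that
$$\sigma(\widetilde P_1)\cap(\tilde\mu-g,\tilde\mu+g)=\{\tilde\mu\},\qquad g=h^{N_0}/C_0,\tag{2}$$
for some $N_0,C_0>0$. Let $e_1$ be a real normalized eigenfunction. Then $e_{-1}=e_1\circ\iota$ is the corresponding eigenfunction of $\widetilde P_{-1}$. Put
$$\omega=\int We_1^2\,dx,\qquad \kappa=e^{-(S-2\delta)/h}.$$
Throughout, $h$ is sufficiently small. Constants may depend on the fixed data, including the cutoffs, but not on $h$ or $\varepsilon$.

**Theorem.** *There is $c_*>0$ such that the following hold for real $|\varepsilon|\le c_*g$.*

**(a)** *The spectrum of $P_\varepsilon$ in the disc $|z-\tilde\mu|\le g/2$ consists of exactly two eigenvalues, counted with algebraic multiplicity. In a suitable basis of their spectral subspace, $P_\varepsilon$ has the matrix*
$$M_\varepsilon=\begin{pmatrix}a(\varepsilon)&b(\varepsilon)\\ \overline{b(\varepsilon)}&\overline{a(\varepsilon)}\end{pmatrix},$$
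*which is analytic in $\varepsilon$. The eigenvalues are therefore*
$$\lambda_\pm=\operatorname{Re}a\pm\sqrt{|b|^2-(\operatorname{Im}a)^2}.$$
*The numbers $\mu=a(0)$ and $t=b(0)$ are real. The eigenvalues $\mu+t$ and $\mu-t$ of $P_0$ have an even and an odd eigenfunction, respectively.*

**(b)** *We have $\mu=\tilde\mu+O(g\kappa^2)$, $t=O(g\kappa)$, and*
$$\partial_\varepsilon a=i\omega+O(|\varepsilon|/g)+O(\kappa^2),\qquad \partial_\varepsilon b=O(\kappa).$$

**(c)** *If $W>0$ on $U_1$, then $\omega\asymp1$.*

**(d)** *If $\omega\asymp1$, there is a threshold*
$$\varepsilon_+=\bigl(1+O(\kappa^2)\bigr)\frac{|t|}{\omega}$$
*such that the two eigenvalues are*

- *real and distinct for $|\varepsilon|<\varepsilon_+$;*
- *real and equal for $|\varepsilon|=\varepsilon_+$;*
- *non-real and complex conjugate for $\varepsilon_+<|\varepsilon|\le c_*g$.*

This contains the main theorem of [1], with $\epsilon(\delta)=4\delta$ in the notation of that paper. Two remarks complete the comparison.

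First, (b) gives $\lambda_\pm=\tilde\mu+O(|\varepsilon|+g\kappa)$. Thus, for any fixed $C\ge2C_0$, the disc $D(\tilde\mu,h^{N_0}/C)$ contains exactly these two eigenvalues when $|\varepsilon|\ll h^{N_0}$.

Second, [1] defines $\mu$ and $t$ as matrix entries of $P_0$ in an orthonormal basis of the spectral subspace whose two vectors are exchanged by $\iota$. The sum and difference of those vectors are even and odd eigenfunctions, so these are the same numbers as in (a).

## 2. Earlier work and what is new

Helffer and Sjöstrand [8] developed the interaction matrix for self-adjoint multiple wells; see also [6, Chapter 6]. Caliceti, Graffi and Sjöstrand [4] gave a criterion for non-real eigenvalues and applied it to double wells, without an asymptotic formula for the threshold. Mecherout, Boussekkine, Ramond and Sjöstrand [11] treated analytic potentials in dimension one by complex WKB analysis, for a larger range of $\varepsilon$.

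The theorem in all dimensions is due to Benbernou, Boussekkine, Mecherout, Ramond and Sjöstrand [1], and theirs is the only proof I know. It takes the Helffer–Sjöstrand theorem as input and extends the exponential kernel estimates of that theory to the non-self-adjoint spectral projection and its $\varepsilon$-derivative. It then constructs a moving basis and its dual, proves decay for both and for their derivatives, and finds a cancellation in the derivative of the diagonal entries.

**The new step** is to replace $P_\varepsilon$, exactly, by the direct sum of two one-well operators plus an off-diagonal term that is exponentially small *in norm*. The size of that term can then be treated as an independent complex variable $\tau$. This has three consequences.

1. No tunnelling theorem is needed. The eigenvalue count and the self-adjoint estimates come out of the same Neumann series as everything else.
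2. The only PDE estimate is one weighted inequality for a single well. There are no kernel estimates, and no decay estimates for moving bases or their derivatives.
3. The exponents $2S$ and $S$ follow from parity: the diagonal entries are even in $\tau$, and the off-diagonal entries are odd.

The statement also improves slightly. The relative error in $\varepsilon_+$ is $O(e^{(4\delta-2S)/h})$, compared with $O(e^{(\epsilon(\delta)-S)/h})$ in [1]. We do not need smooth potentials, wells of zero Agmon diameter, or $\tilde\mu=o(h)$.

The individual tools are classical. Step 1 uses the Faddeev operator of few-body theory [7], whose spectral relation to the original operator is explained in [12, Appendix]. Doubling the Hilbert space to separate wells also underlies Davies's twisting trick [5]. The weighted identity in Step 2 goes back to Lithner [10] and Agmon [2], and Step 3 uses Bloch's effective Hamiltonian [3].

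From perturbation theory we use two facts [9, I §4.6 and III §6.4–6.5]. A norm-continuous family of projections on a connected set has constant rank. If a Riesz projection has finite rank $k$, the enclosed spectrum consists of eigenvalues of total algebraic multiplicity $k$.

## 3. Proof

### Step 1. One component for each well

On $\mathcal H=L^2(X)\oplus L^2(X)$, with elements $u=(u_1,u_{-1})$, consider
$$F_\varepsilon=\begin{pmatrix}\widetilde P_1+i\varepsilon W&-\lambda\chi_1\\-\lambda\chi_{-1}&\widetilde P_{-1}+i\varepsilon W\end{pmatrix},$$
with domain $\mathcal D\oplus\mathcal D$. Each column sums to $P_\varepsilon$. Hence the map $\Sigma u=u_1+u_{-1}$ satisfies $\Sigma F_\varepsilon=P_\varepsilon\Sigma$.

**Lemma 1.** *For small $h$ and $\varepsilon$, the operators $F_\varepsilon$ and $P_\varepsilon$ have the same spectrum in the disc $|z-\tilde\mu|\le g/2$. If the boundary circle contains no spectrum, $\Sigma$ is an isomorphism between the corresponding spectral subspaces.*

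*Proof.* In the coordinates $(u_1+u_{-1},u_{-1})$, the operator $F_\varepsilon$ becomes
$$\begin{pmatrix}P_\varepsilon&0\\-\lambda\chi_{-1}&P_\varepsilon^\sharp\end{pmatrix},\qquad P_\varepsilon^\sharp=P_\varepsilon+\lambda\chi_1+\lambda\chi_{-1}.$$
Both wells are filled in $P_0^\sharp$, so $P_0^\sharp\ge c>0$. Thus $P_\varepsilon^\sharp-z$ is invertible throughout the disc, which proves the first assertion.

In these coordinates the Riesz projection is $\begin{pmatrix}\Pi_P&0\\ *&0\end{pmatrix}$, where $\Pi_P$ is that of $P_\varepsilon$. The first coordinate $\Sigma$ maps its range onto $\operatorname{Ran}\Pi_P$. It is injective on that range, because the projection annihilates every vector $(0,v)$. ∎

### Step 2. A norm in which the coupling is small

Put $\rho_j=\min(d(\cdot,U_j),S)$. This function is Lipschitz and constant outside a compact set. The definition of $d$ and the triangle inequality give
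$$|\nabla\rho_j|^2\le V_+\ \text{ a.e.},\qquad \rho_1+\rho_{-1}\ge S.\tag{3}$$
For $0<\theta<1$ define
$$\phi_j=\bigl((1-\theta)\rho_j-\theta\bigr)_+,\qquad w_j=e^{\phi_j/h}\ge1.$$
Note that $\phi_j\to\rho_j$ uniformly as $\theta\to0$. Norms of functions are $L^2$ norms unless indicated otherwise.

**Lemma 2.** *For each $\theta$ there are $c,C>0$ such that*
$$\|w_jv\|\le C\bigl(\|w_j(\widetilde P_j+q)v\|+\|v\|\bigr)\tag{4}$$
*for all $v\in\mathcal D$ and all complex functions $q$ with $\|q\|_\infty\le c$.*

*Proof.* Write $V_j=V+\lambda\chi_{-j}$. On the neighbourhood $\{\rho_j<\theta\}$ of $U_j$ we have $\phi_j=0$ and $w_j=1$. Outside it, $V_j$ has a positive lower bound and $V_j\ge V_+$. There (3) gives $V_j-|\nabla\phi_j|^2\ge\theta V_j\ge2c$ for some $c>0$. Hence, almost everywhere on $X$,
$$(V_j+\operatorname{Re}q-|\nabla\phi_j|^2)\,w_j^2\ge cw_j^2-C.$$
Multiplication by a bounded Lipschitz function preserves the form domain, so we may test against $w_j^2v$:
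$$\begin{aligned}\operatorname{Re}\langle(\widetilde P_j+q)v,w_j^2v\rangle&=h^2\|\nabla(w_jv)\|^2+\int(V_j+\operatorname{Re}q-|\nabla\phi_j|^2)|w_jv|^2\\&\ge c\|w_jv\|^2-C\|v\|^2.\end{aligned}$$
Apply Cauchy–Schwarz on the left, use $\|v\|^2\le\|v\|\|w_jv\|$, and divide by $\|w_jv\|$. ∎

Taking $v=e_j$ and $q=-\tilde\mu$ gives, for each $\theta$,
$$\|w_je_j\|=O(1).\tag{5}$$

This already proves **(c)**. If $W>0$ on $U_1$, the closed set $Z=\{W\le\frac12\min_{U_1}W\}$ is disjoint from $U_1$. By (1), $\inf_Z\phi_1>0$ for small $\theta$. Then (5) gives $\int_Ze_1^2\to0$, so $\frac12\min_{U_1}W-o(1)\le\omega\le\|W\|_\infty$.

On the compact set $\operatorname{supp}\chi_j$, (3) gives $\rho_{-j}-\rho_j\ge S-2\rho_j>S-2\delta$. We can therefore fix $\theta$ so small that
$$\min_{\operatorname{supp}\chi_j}(\phi_{-j}-\phi_j)>S-2\delta,\qquad j=\pm1.\tag{6}$$
From now on, give $\mathcal H$ the norm
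$$\|u\|_{\mathcal H}^2=\|w_1u_1\|^2+\|w_{-1}u_{-1}\|^2.$$
For each $h$ it is equivalent to the usual norm, so spectra and Riesz projections are unchanged.

Define
$$L_0=\frac1g\begin{pmatrix}\widetilde P_1-\tilde\mu&0\\0&\widetilde P_{-1}-\tilde\mu\end{pmatrix},\qquad K=-\frac{\lambda}{g\kappa}\begin{pmatrix}0&\chi_1\\\chi_{-1}&0\end{pmatrix},$$
and put $L(s,\tau)=L_0+isW+\tau K$ for complex $s,\tau$. Then
$$F_\varepsilon=\tilde\mu+g\,L(\varepsilon/g,\kappa).\tag{7}$$
Define also $E:\mathbb C^2\to\mathcal H$ and $J:\mathcal H\to\mathbb C^2$ by
$$E\xi=(\xi_1e_1,\ \xi_{-1}e_{-1}),\qquad Ju=\Bigl(\int e_1u_1,\ \int e_{-1}u_{-1}\Bigr).$$
We have $JE=1$ and $JL_0=0$. By (2), the only point of $\sigma(L_0)$ in $|z|<1$ is $0$, and its Riesz projection is $EJ$.

**Lemma 3.** *In the weighted norm, the operators $W$, $J$, $E$, $K$, and $(z-L_0)^{-1}$ for $|z|=\frac12$, are bounded uniformly in $h$.*

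*Proof.* This is clear for $W$. For $J$ it follows from $w_j\ge1$, and for $E$ from (5). For $K$, the strict inequality (6) gives
$$w_j/w_{-j}\le\kappa e^{-c/h}=O(g\kappa)\quad\text{on }\operatorname{supp}\chi_j.$$
Finally, let $(L_0-z)u=f$ with $|z|=\frac12$. The spectral theorem in unweighted $L^2$ gives $\|u_j\|\le2\|f_j\|\le2\|w_jf_j\|$. Then (4), with $q=-\tilde\mu-gz$, gives $\|w_ju_j\|\le C(g+2)\|w_jf_j\|$. ∎

### Step 3. Regular perturbation theory

Put $Q=isW+\tau K$. By Lemma 3 there is $r>0$, independent of $h$, such that
$$(z-L)^{-1}=\sum_{k\ge0}(z-L_0)^{-1}\bigl(Q(z-L_0)^{-1}\bigr)^k$$
converges uniformly for $|s|,|\tau|<2r$ and $|z|=\frac12$. The Riesz projection
$$\Pi(s,\tau)=\frac1{2\pi i}\oint_{|z|=1/2}(z-L)^{-1}dz=EJ+O(|s|+|\tau|)$$
is holomorphic in $(s,\tau)$, and so has constant rank two.

Decrease $r$ so that $\|J\Pi E-1\|\le\frac12$, and set
$$\Omega=\Pi E\,(J\Pi E)^{-1}=E+O(|s|+|\tau|).$$
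Since $J\Omega=1$, the map $\Omega$ is an isomorphism from $\mathbb C^2$ onto $\operatorname{Ran}\Pi$. Hence $L\Omega=\Omega m$ for a unique $2\times2$ matrix $m(s,\tau)$. Applying $J$ gives
$$m=JL\Omega=JQ\Omega=JQE+O(|s|^2+|\tau|^2).\tag{8}$$
Thus $m$ is holomorphic and bounded uniformly in $h$ on a fixed bidisc. By Cauchy's inequalities, **each derivative of $m$ is bounded uniformly in $h$ for $|s|,|\tau|\le r$.**

Let $h$ be so small that $\kappa\le r$, and let $|\varepsilon|\le rg$. By (7) and Lemma 1, $P_\varepsilon$ has exactly two eigenvalues in $|z-\tilde\mu|\le g/2$. Its matrix in the basis given by $\Sigma\,\Omega(\varepsilon/g,\kappa)$ is
$$M_\varepsilon=\tilde\mu+g\,m(\varepsilon/g,\kappa).\tag{9}$$

### Step 4. Symmetries

Consider the following three involutions.

| On $\mathcal H$, $u$ is sent to | On $\mathbb C^2$, $\xi$ is sent to | $L(s,\tau)$ is conjugated to |
|---|---|---|
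| $(u_{-1}\circ\iota,\ u_1\circ\iota)$ | $(\xi_{-1},\xi_1)$ | $L(-s,\tau)$ |
| $(u_1,-u_{-1})$ | $(\xi_1,-\xi_{-1})$ | $L(s,-\tau)$ |
| $\bar u$ | $\bar\xi$ | $L(-\bar s,\bar\tau)$ |

In each row, $E$ and $J$ intertwine the two actions. Therefore $\Pi$, $\Omega$ and $m$ transform in the same way as $L$. The first row gives
$$m(s,\tau)=\begin{pmatrix}A(s,\tau)&B(s,\tau)\\B(-s,\tau)&A(-s,\tau)\end{pmatrix}.$$
The second shows that **$A$ is even in $\tau$ and $B$ is odd in $\tau$**. The third gives, for real $s,\tau$,
$$A(-s,\tau)=\overline{A(s,\tau)},\qquad B(-s,\tau)=\overline{B(s,\tau)}.$$

So (9) has the form stated in (a), with
$$a(\varepsilon)=\tilde\mu+gA(\varepsilon/g,\kappa),\qquad b(\varepsilon)=gB(\varepsilon/g,\kappa),$$
and $\mu=a(0)$ and $t=b(0)$ are real. The vectors $(1,\pm1)$ are eigenvectors of $M_0$ with eigenvalues $\mu\pm t$. By the first symmetry, their images under $\Sigma\,\Omega(0,\kappa)$ are even and odd, respectively. This proves **(a)**.

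By (8), $A(0,0)=0$ and $\partial_sA(0,0)=i\omega$. Taylor's formula and parity in $\tau$ now give
$$A(0,\kappa)=O(\kappa^2),\qquad \partial_sA(s,\kappa)=i\omega+O(|s|+\kappa^2),$$
$$B(0,\kappa)=O(\kappa),\qquad \partial_sB(s,\kappa)=O(\kappa).$$
These are the four estimates in **(b)**.

### Step 5. The threshold

Consider the discriminant
$$D(s,\tau)=B(s,\tau)B(-s,\tau)+\tfrac14\bigl(A(s,\tau)-A(-s,\tau)\bigr)^2.$$
For real $\varepsilon$ we have $|b|^2-(\operatorname{Im}a)^2=g^2D(\varepsilon/g,\kappa)$. The function $D$ is even in each variable, and $D(s,0)=-\omega^2s^2+O(s^4)$. Taylor's formula applied to $\partial_s^2D$, which is also even in each variable, gives
$$\partial_s^2D(s,\kappa)=-2\omega^2+O(s^2+\kappa^2).\tag{10}$$

Suppose $\omega\asymp1$. Choose $c_*\le r$ so that (10) is at most $-\omega^2$ for real $|s|\le c_*$ and small $h$. The even function $D(\cdot,\kappa)$ then decreases strictly on $[0,c_*]$, and
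$$D(0,\kappa)=t^2/g^2=O(\kappa^2),\qquad D(s,\kappa)\le t^2/g^2-\tfrac12\omega^2s^2.$$
It therefore has exactly one zero $s_+$ in $[0,c_*]$, and $s_+=O(\kappa)$. It is positive for $|s|<s_+$ and negative for $s_+<|s|\le c_*$. This gives the three cases in (d), with $\varepsilon_+=gs_+$.

Integrating (10) twice from $0$ to $s_+$ yields
$$t^2/g^2=s_+^2\bigl(\omega^2+O(\kappa^2)\bigr).$$
Hence $\varepsilon_+=(1+O(\kappa^2))|t|/\omega$, including when $t=0$. This proves **(d)** and completes the proof of the theorem. ∎

## 4. Complement: removing the loss in the bounds for $b$

The quantities $\tilde\mu$ and $e_1$ depend on the cutoffs, and our error terms involve the cutoff radius $\delta$, as do those of [1]. That paper also recalls the classical bound $t=O_\alpha(e^{(\alpha-S)/h})$ for every $\alpha>0$. We did not need it, but the same setup proves it, along with the corresponding bound for $\partial_\varepsilon b$.

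**Proposition.** *With the cutoffs fixed, $|b|+|\partial_\varepsilon b|=O_\alpha(e^{(\alpha-S)/h})$ for every $\alpha>0$, uniformly for $|\varepsilon|\le c_*g$.*

*Proof.* We may assume that $r$ was chosen with $2r\|W\|_\infty\le\frac14$. For $|s|<2r$ and $|z|=\frac12$, write
$$R=(z-L(s,0))^{-1}=\operatorname{diag}(R_1,R_{-1}).$$
Each $R_j$ has norm at most $4$ on unweighted $L^2$ and is symmetric for the bilinear form $\int uv$. On $\mathcal H$ we have $(z-L(s,\kappa))^{-1}=R+\kappa RKR+O(\kappa^2)$. The $(j,-j)$ entry of $J(z-L(s,\kappa))^{-1}E$ is therefore
$$-\frac\lambda g\int\chi_j\,(R_je_j)(R_{-j}e_{-j})\,dx+O(\kappa^2).\tag{11}$$

By (3), a sufficiently small value of $\theta$ gives weights $w_j'$ with $w_1'w_{-1}'\ge e^{(S-\alpha/2)/h}$. Apply (4) and (5) to these weights, with $q=-\tilde\mu+igsW-gz$. This gives $\|w_j'R_je_j\|=O_\alpha(1)$. Also $\kappa^2\le e^{-S/h}$, because $\delta\le S/4$. By Cauchy–Schwarz, (11) is $O_\alpha(e^{(\alpha-S)/h})$.

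Integrating against $dz$ and $z\,dz$ gives the same bound for the off-diagonal entries of the bounded matrices $J\Pi E$ and $JL\Pi E$. Since $\|J\Pi E-1\|\le\frac12$, it also holds for the off-diagonal entries of $m=(JL\Pi E)(J\Pi E)^{-1}$, and in particular for $B(s,\kappa)$. Cauchy's inequality gives it for $\partial_sB(s,\kappa)$ on $|s|\le r$. ∎
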